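\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{disclaimer}[theorem]{Disclaimer}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}

\title[Reordering extensions and Rouquier dimension]{Reordering extensions shows that perfect complexes detect Rouquier dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

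\begin{document}

\begin{abstract}
Lank and Olander proved that if a bounded coherent complex on a Noetherian scheme builds every perfect complex in $d$ steps, then it builds every bounded coherent complex in $d$ steps. We give a shorter proof. The error term of a perfect approximation is moved from the quotient end of an iterated extension to the other end, where it has no nonzero map to the complex being approximated. The argument also works for approximations up to direct summands.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note records a rule for reordering extensions in a triangulated category with a $t$-structure, see Lemma~\ref{lem:swap}. The main theorem of Lank and Olander \cite{LO} follows from it in a few lines.

Bondal and Van den Bergh \cite{BVdB} attached to an object $G$ of a triangulated category the subcategories $\langle G\rangle_d$ of objects that $G$ builds in $d$ steps. The Rouquier dimension \cite{Rouquier} is the least $d$ for which some $\langle G\rangle_{d+1}$ is the whole category. For a scheme $X$ projective over a commutative Noetherian ring, Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek deduced from their converse coghost lemma that no proper thick subcategory of $\Db(X)$ containing the perfect complexes is strongly generated \cite[Theorem 2]{OS}. Lank and Olander removed the projectivity hypothesis and kept track of the number of steps.

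\begin{theorem}[{\cite[Theorem 1.1]{LO}}]\label{thm:main}
For a Noetherian scheme $X$, an object $G\in\Db(X)$ and an integer $d\geq 0$, one has
\[
\Db(X)=\langle G\rangle_d
\quad\Longleftrightarrow\quad
\perf X\subseteq\langle G\rangle_d .
\]
\end{theorem}

The only earlier proof we know in this generality is that of \cite[\S 3]{LO}. It approximates a complex $E$ by a perfect complex $P$, using \cite{LN}, and writes $P$ as a retract of an iterated extension $F$ of sums of shifts of $G$. It then constructs a second approximation $F\to F'$, one morphism of triangles at a time. This construction has to control both a lower bound for the cohomology of $F'$ and the degrees in which the map is an isomorphism. Finally, two lifting arguments and a uniqueness argument carry the retraction from $(P,F)$ over to $(E,F')$.

Our proof also starts from $P\to E$, but it follows the cone of this map. Write $\A$ for the finite sums of shifts of $G$, and $w$ for the amplitude of $G$. In the notation of \S\ref{sec:generation}, the rule is
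\[
\A*\T^{\leq n}\subseteq\T^{\leq n+w+1}*\A .
\]
It holds because one component of a map vanishes for degree reasons. Since $*$ is associative, the rule can be applied $d$ times, and one more vanishing for degree reasons finishes the proof. There is no second approximation to construct, no lower bound to maintain, and no lifting or uniqueness lemma.

The ingredients have precedents. Sorting the shifts of $G$ by degree is taken from the proof of \cite[Lemma 3.3]{LO}. Related bounds on the shifts needed to build an object appear in \cite[Lemma 2.4]{Neeman} and \cite{BCMPZ}; see also \cite[Lemma 2.14]{DLM}. The operation $*$ comes from \cite{BBD}, and exchanging two factors when the connecting maps vanish is familiar from silting theory \cite[\S 2]{AI}. Our contribution is to apply such an exchange to the error term of the approximation.

\begin{disclaimer}
Like \cite{LO}, we quote the approximation theorem of Lipman and Neeman, which involves neither $G$ nor $d$. After the proof we show that a weaker input would do, see Lemma~\ref{lem:weak}. We do not revisit the results of \cite{LO} on \'etale and proper morphisms.
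\end{disclaimer}

\begin{notation}
Subcategories are strictly full, and triangles are distinguished. For a Noetherian scheme $X$, we write $\Db(X)$ for the derived category of complexes of $\mathcal{O}_X$-modules with bounded coherent cohomology, and $\perf X\subseteq\Db(X)$ for the perfect complexes.
\end{notation}

\section{Generation}
\label{sec:generation}

We collect the standard facts that will be used, following \cite[\S 1.3]{BBD} and \cite[\S 2.2]{BVdB}. Let $\T$ be a triangulated category.

\begin{definition}\label{def:generation}
Let $\mathcal{U},\mathcal{V}$ be subcategories of $\T$, and let $G$ be an object.
\begin{enumerate}
\item $\mathcal{U}*\mathcal{V}$ consists of the objects $M$ that fit in a triangle $U\to M\to V\to U[1]$ with $U\in\mathcal{U}$ and $V\in\mathcal{V}$.
\item $\smd(\mathcal{U})$ consists of the direct summands of objects of $\mathcal{U}$. In a triangulated category these are the same as the retracts.
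\item $\A$ consists of the finite, possibly empty, direct sums of shifts of $G$.
\item $\langle G\rangle_d:=\smd(\A^{*d})$, where $\A^{*0}:=0$ and $\A^{*(d+1)}:=\A*\A^{*d}$.
\end{enumerate}
\end{definition}

\begin{remark}
The octahedral axiom makes $*$ associative \cite[Lemme 1.3.10]{BBD}. Adding a split triangle $U'\to U'\oplus V'\to V'\to U'[1]$ to a given triangle shows that
\begin{equation}\label{eq:smd}
\smd(\mathcal{U})*\smd(\mathcal{V})\subseteq\smd(\mathcal{U}*\mathcal{V}).
\end{equation}
Hence taking summands after every cone, as in \cite{LO}, gives the same $\langle G\rangle_d$.
\end{remark}

\begin{remark}
A $t$-structure on $\T$ provides subcategories $\T^{\leq n}=\T^{\leq 0}[-n]$, which increase with $n$, and $\T^{\geq n}=\T^{\geq 0}[-n]$, which decrease with $n$. They are closed under finite sums and extensions, and
\begin{equation}\label{eq:orth}
\Hom(\T^{\leq n},\T^{\geq n+1})=0 .
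\end{equation}
For $w\geq0$, an object has \textbf{amplitude at most $w$} if one of its shifts lies in $\T^{\geq 0}\cap\T^{\leq w}$. The $t$-structure is \textbf{bounded} if every object has finite amplitude. We give $\Db(X)$ its standard $t$-structure, which is bounded.
\end{remark}

\section{Approximations}
\label{sec:approximations}

In the next two statements, $\T$ is a triangulated category with a $t$-structure, $G$ is an object of amplitude at most $w$, and $\A$ is as in Definition~\ref{def:generation}.

\begin{lemma}\label{lem:swap}
For every integer $n$, one has $\A*\T^{\leq n}\subseteq\T^{\leq n+w+1}*\A$.
\end{lemma}

\begin{proof}
An object $M$ of $\A*\T^{\leq n}$ is the cone of a map $C\to A$ with $C\in\T^{\leq n+1}$ and $A\in\A$. Each shift of $G$ lies in $\T^{\leq n+w+1}$ or in $\T^{\geq n+2}$, so we can write
\[
A=A'\oplus A'',\qquad A'\in\T^{\leq n+w+1},\quad A''\in\A\cap\T^{\geq n+2}.
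\]
The component $C\to A''$ is zero by \eqref{eq:orth}. Therefore $M\cong\cone(C\to A')\oplus A''$. The first summand is an extension of $C[1]$ by $A'$, so it lies in $\T^{\leq n+w+1}$. The second lies in $\A$.
\end{proof}

\begin{proposition}\label{prop:built}
Let $E\in\T^{\geq a}$ and $d\geq 0$, and put $n=a-1-d(w+1)$. If $E\in\smd(\langle G\rangle_d*\T^{\leq n})$, then $E\in\langle G\rangle_d$.
\end{proposition}

\begin{proof}
By \eqref{eq:smd}, $E$ is a retract of an object $M$ of $\A^{*d}*\T^{\leq n}$. Associativity and $d$ applications of Lemma~\ref{lem:swap} give
\[
\A^{*d}*\T^{\leq n}\subseteq\T^{\leq n+d(w+1)}*\A^{*d}=\T^{\leq a-1}*\A^{*d}.
\]
So there is a triangle $C\to M\to F\to C[1]$ with $C\in\T^{\leq a-1}$ and $F\in\A^{*d}$. As $\Hom(C,E)=0$, the retraction $M\to E$ factors through $F$. Thus $E$ is a retract of $F$.
\end{proof}

Lipman and Neeman \cite[Theorem 4.1]{LN} proved the following. If $X$ is a Noetherian scheme, $E\in\Db(X)$ and $n\in\mathbb{Z}$, then there is a map $P\to E$, with $P$ perfect, whose cone has no cohomology in degrees $>n$.

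\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\T=\Db(X)$. The forward implication holds because $\perf X\subseteq\T$. Conversely, assume $\perf X\subseteq\langle G\rangle_d$ and let $E\in\T$. By the result just quoted,
\[
E\in\perf X*\T^{\leq n}\subseteq\langle G\rangle_d*\T^{\leq n}
\quad\text{for every } n.
\]
Since $G$ and $E$ are bounded, Proposition~\ref{prop:built} gives $E\in\langle G\rangle_d$.
\end{proof}

The theorem is now proved. The rest of the note concerns how little approximation the argument needs.

\begin{remark}\label{rmk:general}
Let $\T$ have a bounded $t$-structure, and let $\mathcal{P}$ be a subcategory with
\begin{equation}\label{eq:weak}
\T=\smd(\mathcal{P}*\T^{\leq n})\quad\text{for every } n.
\end{equation}
Then Proposition~\ref{prop:built} shows in the same way that $\mathcal{P}\subseteq\langle G\rangle_d$ implies $\T=\langle G\rangle_d$. This includes the abstract form of the theorem in \cite[Proposition 3.5]{LO}, because a map that is an isomorphism on cohomology in degrees $>n$ has its cone in $\T^{\leq n}$.
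\end{remark}

Since \eqref{eq:weak} allows summands, it can be checked for $\mathcal{P}=\perf X$ without \cite{LN}. We use the usual method of killing the top cohomology sheaf, together with the older extension theorem of Thomason and Trobaugh \cite[\S 5.2]{TT}; see also \cite[Derived Categories of Schemes, section ``Lifting complexes'']{Stacks}. We need it in the following form. If $U$ is open in a Noetherian scheme $X$, $Q\in\perf U$ and $E\in\Db(X)$, then any map $Q\to E|_U$ factors through the restriction to $U$ of some map $P\to E$ with $P\in\perf X$.

\begin{lemma}\label{lem:weak}
If $X$ is a Noetherian scheme, then \eqref{eq:weak} holds for $\T=\Db(X)$ and $\mathcal{P}=\perf X$.
\end{lemma}

\begin{proof}
Let $E\in\T^{\leq n}$. On an affine open $U$, the module
\[
\Hom(\mathcal{O}_U[-n],E|_U)=\Gamma(U,\mathcal{H}^n(E))
\]
is finitely generated, so some map $\mathcal{O}_U^{\oplus r}[-n]\to E|_U$ is surjective on $\mathcal{H}^n$. Apply the extension theorem and sum over a finite affine cover. This gives a map $P\to E$, with $P$ perfect, that is surjective on $\mathcal{H}^n$. Let $K$ be its cone.

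The composite $E\to K\to\tau_{\geq n}K$ is zero on $\mathcal{H}^n$. It is therefore zero, since a map from $\T^{\leq n}$ to $\T^{\geq n}$ is determined by its effect on $\mathcal{H}^n$. The octahedral axiom for this composite gives a triangle
\[
P\to E\oplus(\tau_{\geq n}K)[-1]\to\tau_{\leq n-1}K\to P[1].
\]
Hence $\T^{\leq n}\subseteq\smd(\mathcal{P}*\T^{\leq n-1})$. By \eqref{eq:smd} and $\mathcal{P}*\mathcal{P}=\mathcal{P}$, it follows that $\smd(\mathcal{P}*\T^{\leq n})$ does not depend on $n$. It therefore contains every $\T^{\leq m}$, and so equals $\T$.
\end{proof}

\end{document}
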